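\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{One monomial curve detects real analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar proved that an arc-analytic function with subanalytic graph is analytic at the origin if it is analytic on all monomial curves. We show that one curve is enough. Any monomial curve will do, provided that it lies on no hypersurface of small multiplicity. For algebraic functions of degree $d\geq 3$, `small' means at most $d(d-1)^2$, in any number of variables. The condition on the curve and the exponent 3 are optimal. Arc-analyticity can be weakened to separate analyticity, or omitted if one tests at every point. Subanalyticity cannot be omitted.
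\end{abstract}

\maketitle

By Hartogs' theorem, holomorphy can be verified one variable at a time. Real analyticity cannot. A function on an open subset of $\R^n$ is {\it separately analytic} if it is analytic on every segment parallel to a coordinate axis, and {\it arc-analytic} \cite{Kur} if its composite with every analytic arc is analytic. The function $x^3/(x^2+y^2)$ has both properties, yet it is not differentiable at the origin. Bochnak and Siciak \cite{BS} showed that such failures are always visible on 2-planes.

Kucharz and Kurdyka \cite{KK} found that, for arc-analytic functions with subanalytic graph, they are also visible on singular curves. One asks that the restriction to the curve extend analytically to the ambient space. Their test at the origin uses all curves $t\mapsto at^p+bt^q$ with $a,b\in\R^n$; see \cite{Rai} for an application to closed sets. Koll\'ar \cite{Kol} gave a test that uses a countable family of curves in one coordinate system.

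Throughout, $n\geq 2$ and $0\in\N$. For $m\in\N_{>0}^n$, let $C_m$ be the germ at $t=0$ of the monomial curve $t^m:=(t^{m_1},\dots,t^{m_n})$. We say that $F$ is {\it analytic on} $\xi+C_m$ if there is a convergent power series $G$ such that
$$
F(\xi+t^m)=G(t^m)\qtq{for all small} |t|.
$$
Equivalently, $F(\xi+t^m)$ is analytic at $t=0$, with Taylor series in $\R[[t^{m_1},\dots,t^{m_n}]]$. By \cite[Thm.1]{Kol}, an arc-analytic function with subanalytic graph that is analytic on {\em every} $C_m$ is analytic at the origin. It is noted in \cite[Rem.9]{Kol} that some sparse families, such as the curves with prime exponents, also suffice, while curves of bounded multiplicity do not.

We show that a single curve suffices, and identify the curves that can be used. The relevant invariant is the least multiplicity of a hypersurface containing $C_m$,
$$
\nu(m):=\min\bigl\{\ord g:\ 0\neq g\in\R[[x_1,\dots,x_n]],\ g(t^m)=0\bigr\}.
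$$

\begin{thm}\label{main}
Let $U\subset\R^n$ be open and $F:U\to\R$ a separately analytic function whose graph is subanalytic in $U\times\R$. Let $K\subset U$ be a compact set on which $F$ is bounded, for instance a point. Then there is an $N$ such that, for each $m$ with $\nu(m)>N$ and each $\xi\in K$,
$$
F \mbox{ is analytic at } \xi\quad\Longleftrightarrow\quad F \mbox{ is analytic on } \xi+C_m.
\eqno{(\ref{main}.1)}
$$
If $P(x,F(x))\equiv 0$ for a nonzero real polynomial $P$ of degree $\leq d$, where $d\geq 3$, then $N=d(d-1)^2$ works for all $\xi\in U$.
\end{thm}

For example, take $p=d^3$. The single curve with exponents
$$
\bigl(p^{n-1},\ p^{n-2}(p+1),\ \dots,\ (p+1)^{n-1}\bigr)
$$
decides analyticity at the origin for all semialgebraic arc-analytic functions of degree $\leq d$; see Paragraph~\ref{nu}. The same paragraph shows that, for any $N$, the vectors with $\nu(m)>N$ have density 1.

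Theorem~\ref{seq} shows that the condition on $\nu$ is optimal. Example~\ref{cubic} shows that, for $d\geq 9$, the bound $d(d-1)^2$ cannot be lowered below $\lfloor d/3\rfloor^3$. As for the hypotheses, no continuity or separate analyticity is needed if one tests at every point (Theorem~\ref{global}). Koll\'ar's criterion also holds in all polynomially bounded o-minimal structures (Theorem~\ref{omin}). It is false for arbitrary arc-analytic functions, even those of class $C^r$ with $r<\infty$ (Example~\ref{wild}).

\medskip

Proof. The implication $\Rightarrow$ is clear. For the converse we look for an analytic germ $G$ at $\xi$ such that
$$
G(\xi)=F(\xi), \mbox{ and $F=G$ on an open set whose closure contains $\xi$.}
\eqno{(\ref{main}.2)}
$$
This is enough. Indeed, on a small box around $\xi$, the function $F-G$ is separately analytic and vanishes on a nonempty open subset. The identity theorem, applied to one variable at a time, shows that it vanishes on the box. We find $G$ in 2 ways.

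(Step \ref{main}.3) If $F$ is analytic on $\xi+C_m$ and $\nu(m)$ is large, uniformly in $\xi\in K$, then (\ref{main}.2) holds. This is proved in Paragraph~\ref{step1}, without using separate analyticity. As in \cite{KK,Kol}, we expand $F$ in a monomial chart and exhibit a term that survives on the curve but should not be there. In those papers the curve is chosen to fit the chart. Here the curves are given, so the chart has to be fitted to them. This is done in Lemma~\ref{expand}, using quantifier elimination.

(Step \ref{main}.4) In the algebraic case, $\nu(m)>d(d-1)^2$ is enough. In Paragraph~\ref{step2} we derive this from an effective approximation result, Theorem~\ref{approx}. \qed

\begin{say}[The invariant $\nu$]\label{nu}
Let $e_1,\dots,e_n$ be the standard basis and $|a|:=\sum|a_i|$. A power series vanishes on $C_m$ iff, for each $j$, the coefficients of its monomials $x^a$ with $a\cdot m=j$ add up to 0. Hence
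$$
\nu(m)=\min\bigl\{|a|:\ a\in\N^n,\ a\cdot m=b\cdot m \mbox{ for some } b\in\N^n\setminus\{a\}\bigr\}.
\eqno{(\ref{nu}.1)}
$$
In particular, if $h\geq 1$ is an integer, $a\in\frac1h\Z^n$ and $\nu(m)>h|a|$, then
$$
a\cdot m=b\cdot m \mbox{ with } b\in\N^n\quad\Longrightarrow\quad a=b.
\eqno{(\ref{nu}.2)}
$$
To see this, write $a=a^+-a^-$ and note that $ha^+\cdot m=(hb+ha^-)\cdot m$.

For coprime $0<p<q$, set $m^{p,q}:=(p^{n-1},p^{n-2}q,\dots,q^{n-1})$. Then
$$
\nu(m^{p,q})=p.
$$
The relation $pm_2=qm_1$ gives $\nu\leq p$. Conversely, let $a\neq b$ be as in (\ref{nu}.1). By Gauss' lemma, $\sum(a_i-b_i)X^{i-1}=\pm(pX-q)g(X)$, where $g\in\Z[X]$ has a positive coefficient. Looking at the first and the last positive coefficient of $g$, we see that $(pX-q)g$ has a coefficient $\leq -q$ and a coefficient $\geq p$. So $|a|\geq p$.

For fixed $N$, only $O\bigl((T\log T)^{n-1}\bigr)$ vectors $m\in[1,T]^n$ have $\nu(m)\leq N$. Indeed, a pair $a,b$ realizing the minimum in (\ref{nu}.1) has disjoint supports. If $a_j>0$, then $m_j$ is determined by $a$ and by the pairs $(m_i,b_i)$ with $i\neq j$. Since $b_im_i\leq NT$, there are $O(T\log T)$ choices for each pair.
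\end{say}

\begin{defn}[Sectors]\label{sect}
From here through Paragraph~\ref{step1}, {\it definable} means globally subanalytic. Fix sequences $m(k)\in\N^n_{>0}$ and $\xi_k\in\R^\ell$, where $\ell=0$ is allowed. Assume that they are {\it generic} in the following sense.
\begin{enumerate}
\item If $0\neq a\in\Q^n$, then $a\cdot m(k)=0$ for only finitely many $k$.
\item A definable subset of $\R^\ell$ with empty interior contains $\xi_k$ for only finitely many $k$.
\end{enumerate}
Fix a nonprincipal ultrafilter on $\N$. A statement holds for {\it most} $k$ if it holds on a member of the ultrafilter. Write $a\succ0$ if $a\cdot m(k)>0$ for most $k$. This defines a total order on the group $\Q^n$.

A {\it frame} is a basis $b_1,\dots,b_n\succ0$ of $\Q^n$ such that $\sum\N b_j$ contains $e_1,\dots,e_n$. It gives coordinates $z_j:=x^{b_j}$ on $\R^n_{>0}$.

Every finite set $E$ of positive vectors lies in $\sum\N b_j$ for some frame. To see this, add the $e_i$ to $E$ and divide the cone $\{w: a\cdot w\geq0 \mbox{ for } a\in E\}$ into $n$-dimensional rational simplicial cones. One of these contains $m(k)$ for most $k$. Take rational generators of its dual cone, and divide them by a suitable integer.

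A {\it base} is a connected, open, definable set $Q\subset\R^\ell$ that contains $\xi_k$ for most $k$. By (2), every definable set that contains $\xi_k$ for most $k$ contains a base. A {\it sector} is a set of the form
$$
\bigl\{(\xi,x)\in Q\times\R^n_{>0}:\ (\xi,z(x))\in W\bigr\},
$$
where $Q$ is a base, $z$ comes from a frame, and $W$ is an open neighborhood of $Q\times\{0\}$ in $Q\times\R^n$. The intersection of 2 sectors contains a sector. For most $k$, the slice of a given sector over $\xi_k$ is an open set that contains $t^{m(k)}$ for all small $t>0$.

Finally, let $A'$ be a nonempty subset of a translate of $\sum\N b_j$ in $\Q^n$. By Dickson's lemma, $A'\subset A_0+\sum\N b_j$ for some finite $A_0\subset A'$. Hence $A'$ has a least element $a$, and for most $k$
$$
a\cdot m(k)<a'\cdot m(k)\qtq{simultaneously for all} a'\in A'\setminus\{a\}.
\eqno{(\ref{sect}.3)}
$$
\end{defn}

\begin{lem}\label{expand}
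Every definable function $\Phi:\R^\ell\times\R^n\to\R$ is given, on some sector, by an absolutely convergent series
$$
\Phi(\xi,x)=\textstyle{\sum_{a\in A}}\,c_a(\xi)x^a.
$$
Here $A\subset\Q^n$ lies in a translate of $\sum\N b_j$, and each $c_a$ is a definable analytic function on the base, not identically 0.
\end{lem}

Proof. A {\it term} is a function built from the coordinates and real constants using sums, products, inverses, $h$th roots and restricted analytic functions. The latter are analytic near a cube $[-1,1]^s$ and are replaced by 0 outside the cube. Inverses of 0 and roots of negative numbers are set equal to 0. By \cite{DD} and \cite[Cor.2.15]{DMM}, every definable set is a Boolean combination of sets $(\tau>0)$ where $\tau$ is a term, and every definable function agrees at each point with one of finitely many terms.

Call a function {\it regular} if, on some sector, it equals $g(\xi,z)=\sum g_\gamma(\xi)z^\gamma$, where $g$ is analytic near $Q\times\{0\}$ and each $g_\gamma$ is definable. It is a {\it unit} if we can also arrange that $g_0$ is nowhere zero. Enlarging $\sum\N b_j$ replaces the $z_j$ by nonconstant monomials, so it preserves both properties. Call a function {\it prepared} if, on some sector, it is either 0 or $x^au$, where $a\in\Q^n$ and $u$ is a unit. A prepared function has constant sign on some sector.

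We first check that a regular function $g\neq 0$ is prepared. Let $\gamma_1,\dots,\gamma_s$ be the coordinatewise minimal elements of $\{\gamma: g_\gamma\not\equiv0\}$. Splitting the series, we get
$$
g=\textstyle{\sum_i}\,z^{\gamma_i}u_i,\qtq{with $u_i$ regular and} u_i(\xi,0)=g_{\gamma_i}(\xi).
$$
Write $z^{\gamma_i}=x^{a_i}$, where $a_1\prec a_i$ for $i>1$. Since $Q$ is connected, the zero set of $g_{\gamma_1}$ has empty interior, so $u_1$ is a unit. In a frame such that $\sum\N b_j$ contains the old frame and the $a_i-a_1$, we see that $x^{-a_1}g$ is a unit.

Products, inverses and roots of prepared functions are clearly prepared. So are sums: if $a\preceq a'$, then $x^au+x^{a'}u'$ is $x^a$ times a regular function.

Next let $\phi$ be a restricted analytic function, and let $f_1,\dots,f_s$ be prepared. The functions $1\pm f_i$ have constant signs on a sector. There, either $\phi(f_1,\dots,f_s)=0$, or $|f_i|\leq1$ for every $i$. If $a\prec0$, then $x^au$ is unbounded on every sector. So in the second case the $f_i$ are regular and $|f_i(\xi,0)|\leq1$. Then $\phi(f_1,\dots,f_s)$ is regular.

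Thus all terms are prepared. Consequently, every definable set either contains a sector or is disjoint from one. So $\Phi$ agrees with a single term on a sector, and it is prepared. Now expand the unit in powers of $z$ and shrink $W$. \qed

\begin{say}[Proof of Step~\ref{main}.3]\label{step1}
We start with a statement about an arbitrary definable $\Phi:\R^\ell\times\R^n\to\R$.

\smallskip
{\it Claim.} There is an $N$ with the following property. If $\nu(m)>N$ and $\Phi(\xi,\cdot)$ is analytic on $C_m$, then $\Phi(\xi,\cdot)$ agrees with a convergent power series on an open set that contains $t^m$ for all small $t>0$.
\smallskip

Otherwise there are counterexamples $(\xi_k,m(k))$ with $\nu(m(k))\to\infty$. Among the definable sets that contain $\xi_k$ for infinitely many $k$, choose one of least dimension. We may take it to be a cell, hence definably homeomorphic to an affine space. We use this as the new parameter space and pass to a subsequence. Then (\ref{sect}.2) holds, and (\ref{sect}.1) follows from (\ref{nu}.2) with $b=0$. Expand $\Phi$ as in Lemma~\ref{expand}.

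Assume first that $A\subset\N^n$. For most $k$, the power series $\sum c_a(\xi_k)x^a$ converges absolutely at a point of $\R^n_{>0}$, hence near the origin. So $(\xi_k,m(k))$ is not a counterexample.

Thus $A\setminus\N^n$ is nonempty; let $a$ be its least element. The following hold for most $k$. First, $c_a(\xi_k)\neq0$, by (\ref{sect}.2). Second, $a\cdot m(k)\neq b\cdot m(k)$ for all $b\in\N^n$, by (\ref{nu}.2). Third, $a\cdot m(k)\neq a'\cdot m(k)$ for all other $a'\in A\setminus\N^n$, by (\ref{sect}.3). So the Puiseux series of $\Phi(\xi_k,t^{m(k)})$ contains the nonzero term $c_a(\xi_k)t^{a\cdot m(k)}$, whose exponent is not in the semigroup generated by the entries of $m(k)$. This contradicts analyticity on $C_{m(k)}$, and the Claim is proved.

Now choose a compact semialgebraic set $K'$ with $K\subset K'\subset U$, a small $\delta>0$, and $M\geq\sup_K|F|$. Set $\Phi(\xi,x):=F(\xi+x)-F(\xi)$ if
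$$
\xi\in K',\quad \|x\|\leq\delta,\quad |F(\xi)|\leq M\qtq{and}|F(\xi+x)-F(\xi)|\leq1,
$$
and $\Phi(\xi,x):=2$ otherwise. Only a relatively compact part of the graph of $F$ is involved, so $\Phi$ is definable.

Suppose that $\xi\in K$, that $\nu(m)>N$, and that $F$ is analytic on $\xi+C_m$. Then $\Phi(\xi,t^m)=F(\xi+t^m)-F(\xi)$ for small $|t|$. The Claim gives a power series $G$, and letting $t\to0$ shows that $G(0)=0$. Near the origin $G\neq2$, so there $F(\xi+x)=F(\xi)+G(x)$ on the open set of the Claim. This is (\ref{main}.2). \qed
\end{say}

The effective bound comes from the next result, which is proved in Paragraph~\ref{approx.pf}. It is a quantitative case of strong Artin approximation. Bounds depending on the degree and the number of variables go back to \cite{Art}; see \cite{Ron} for a survey. We write $\R\{x\}$ for the ring of convergent power series in $x=(x_1,\dots,x_n)$.

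\begin{thm}[Approximate roots]\label{approx}
Let $P\in\R[x,y]$ be a nonzero squarefree polynomial of degree $\leq d$, where $d\geq3$ and $y$ is a single variable. Let $G\in\R\{x\}$ satisfy $\ord P(x,G)>d(d-1)^2$. Then
\begin{enumerate}
\item $e:=\ord P_y(x,G)\leq d(d-1)$, and
\item there is a $G_0\in\R\{x\}$ with $P(x,G_0)=0$ and $\ord(G-G_0)>e$.
\end{enumerate}
\end{thm}

\begin{say}[Proof of Step~\ref{main}.4]\label{step2}
We may assume that $\xi=0$ and that $P$ is squarefree. Let $F=G$ on $C_m$, where $\nu(m)>d(d-1)^2$. Then $P(x,G)$ vanishes on $C_m$, so its order is at least $\nu(m)$. Take $G_0$ from Theorem~\ref{approx}. Taylor's formula gives
$$
P(x,G)=(G-G_0)H,\qtq{where}\ord H=\ord P_y(x,G_0)=e.
$$
Since $e<\nu(m)$, neither $H$ nor $P_y(x,G_0)$ vanishes identically on $C_m$. Hence $F=G=G_0$ on $C_m$, and $P_y(x^*,G_0(x^*))\neq0$ at $x^*=t^m$ for all small $t>0$.

By the implicit function theorem, there are an open box $V\ni x^*$ and an open interval $I$ such that the zero set of $P$ in $V\times I$ is the graph of $G_0|_V$. On a segment in $V$ parallel to an axis, $F$ is continuous, so the set $(F=G_0)$ is open and closed in the segment. Therefore $F=G_0$ on $V$. Letting $t\to0$ gives (\ref{main}.2). \qed
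\end{say}

\subsection*{Further remarks and examples}{\ }

We first show that $\nu$ is the right invariant.

\begin{thm}\label{seq}
For a sequence $m(k)\in\N^n_{>0}$, the following are equivalent.
\begin{enumerate}
\item $\nu(m(k))\to\infty$.
\item If a separately analytic function with subanalytic graph is analytic on $C_{m(k)}$ for infinitely many $k$, then it is analytic at the origin.
\item The same holds for semialgebraic arc-analytic functions.
\end{enumerate}
\end{thm}

Proof. Theorem~\ref{main} gives (1) $\Rightarrow$ (2), and (2) $\Rightarrow$ (3) is clear. For $0\neq a\in\N^n$ and an index $j$ with $a_j=0$, set
$$
F_{a,j}:=x_j^3/(x_j^2+x^{2a}),
\eqno{(\ref{seq}.4)}
$$
extended by 0 where the denominator vanishes. This function is continuous. Along an analytic arc it is meromorphic, hence analytic. It is not analytic at the origin, since $x_j^2+x^{2a}$ does not divide $x_j^3$ in $\R\{x\}$.

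Given $m$, let $a,b$ realize the minimum in (\ref{nu}.1), and pick $j$ with $b_j>0$. Then $a_j=0$, and on $C_m$ we have $F_{a,j}=x_j/(1+x^{2(b-e_j)})$, which is analytic. If $\nu$ is bounded on a subsequence of the $m(k)$, then the same pair $(a,j)$ occurs infinitely often. So (3) fails. \qed

\begin{exmp}[The exponent 3]\label{cubic}
Let $k\geq3$. Set $\rho:=x_1^2+x_2^2$ and $h:=(x_1-y^k)^2+x_2^2$, and consider the polynomial
$$
P:=(y-x_1^k)h-\rho^k
$$
of degree $3k$. Substitute $x=rv$ and $y=r\eta$, where $v$ is on the unit circle. Then $r^{-3}P$ is analytic in $(r,v,\eta)$ and equals $\eta$ for $r=0$. So for small $x$ there is a unique root $y=F(x)$ with $|y|\leq\|x\|$, and it is analytic in $(r,v)$. Thus $F$ is semialgebraic and arc-analytic. Also, $P_y=\rho\cdot(1+O(r))$ for $|y|\leq\|x\|$.

Put $g:=\rho-h=y^k(2x_1-y^k)$. Then $\rho^k=hS+g^k$ for a polynomial $S$ of order $\geq2k-2>k$, so
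$$
P=h\cdot(y-x_1^k-S)-g^k.
$$
Let $y=G(x)$ be the analytic solution of $y=x_1^k+S(x,y)$ with $G(0)=0$. Its initial form is $x_1^k$, so that of $P(x,G)$ is $-2^kx_1^{k^3+k}$. By the mean value theorem,
$$
F-G=2^k\,\frac{x_1^{k^3+k}}{x_1^2+x_2^2}+O\bigl(\|x\|^{k^3+k-1}\bigr).
$$
Hence $F$ is not analytic at the origin.

Now take $p=k^3$. Along $(t^p,t^{p+1})$ the function $F-G$ has order $\geq p^2$, and every integer $\geq p(p-1)$ is in $\N p+\N(p+1)$. So $F$ is analytic on this curve. Viewed as a function of $n$ variables, $F$ is analytic on $C_m$ for $m=m^{p,p+1}$, and $\nu(m)=k^3$.
\end{exmp}

Call $S\subset\N^n_{>0}$ a {\it test set} if every $F$ as in Theorem~\ref{main} that is analytic on $C_m$ for all $m\in S$ is analytic at the origin. If $\nu$ is unbounded on $S$, then $S$ is a test set. For $n=2$, the number $\nu(m)$ is the multiplicity of $C_m$, and the functions $x^ry^r/(x^2+y^2)$ of \cite[Rem.9]{Kol} give the converse. So in the plane we know all test sets. In higher dimensions, curves with small $\nu$ can work together.

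\begin{prop}\label{plane}
The vectors
$$
m(k,i):=(k^n,k^{n+1},\dots,k^{2n-1})+e_i,\qtq{for} k\geq2,\ 1\leq i\leq n,
$$
form a test set.
\end{prop}

The semigroup of $m(k,i)$ has 2 generators, so these curves have only planar singularities. For $n\geq3$ they have $\nu=1$. Moreover, none of the $n$ sequences with $i$ fixed is then a test set: if $j<l$ are different from $i$, then $F_{e_l,j}$ is analytic on all of its curves. So for $n\geq3$, test sets cannot be characterized by the unboundedness of any function of $m$. We do not have a description of all test sets in this case.

\medskip

Proof. The $n$ sequences are generic and define the same order $\prec$. Apply Lemma~\ref{expand}, with $\ell=0$, to the function $\Phi(0,\cdot)$ of Paragraph~\ref{step1}. As there, it is enough to prove that $A\subset\N^n$.

If not, fix $i$ such that $A':=\{a\in A: a_i\notin\N\}$ is nonempty, and let $a$ be its least element. Suppose that $a'\in A\cup\N^n$ and $a'\cdot m(k,i)=a\cdot m(k,i)$. The right side is $O(k^{2n-1})$, while $b_j\cdot m(k,i)\geq ck^n$ for some $c>0$ and all large $k$. So $|a'|=O(k^{n-1})$. If $h$ is a common denominator for $A$, then $ha'_i\equiv ha_i \bmod k^n$. For large $k$ this forces $a'_i=a_i$. Hence $a'\in A'$, and for most $k$ we get $a'=a$ by (\ref{sect}.3). So the term $c_at^{a\cdot m(k,i)}$ is not canceled, and its exponent is outside the semigroup. This is a contradiction. \qed

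\medskip

Germs of curves at one point cannot rule out piecewise analytic functions, so Theorem~\ref{main} needs some hypothesis besides subanalyticity. The global statement does not.

\begin{thm}\label{global}
Let $S\subset\N^n_{>0}$ be a set of vectors with odd entries on which $\nu$ is unbounded, for instance $\{m^{p,p+2}: p\mbox{ odd}\}$. Let $F:U\to\R$ be any function with subanalytic graph. Then $F$ is analytic iff it is analytic on $\xi+C_m$ for all $\xi\in U$ and $m\in S$.
\end{thm}

A parity condition is needed: if $m_1$ is always even, then $|x_1|$ passes every test.

\medskip

Proof. Assume that $F$ passes the tests. By Step~\ref{main}.3, at every $\xi\in U$ there is a germ $G_\xi$ satisfying (\ref{main}.2). Fix one point, write $G$ for its germ, and take a small ball $B$ around it. The set $E:=\{x\in B: F(x)=G(x)\}$ is globally subanalytic and has nonempty interior.

Suppose that $E$ is not dense in $B$. Take an analytic stratification of $B$ that is compatible with $E$. The strata of codimension $\geq2$ do not disconnect $B$. So there is a piece of an analytic hypersurface $Z$ with $E$ on one side and $B\setminus E$ on the other.

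Choose $\xi\in Z$ such that each $e_i$ is either transversal to $Z$ at $\xi$, or tangent to $Z$ everywhere near $\xi$. Then $Z$ has a local equation $h=0$ that involves only variables with $\partial_ih(\xi)\neq0$. Take $m\in S$ with $\nu(m)\geq2$. Its entries are distinct, so $h(\xi+t^m)$ has order $m_i$ for some $i$. This is odd, so the curve crosses $Z$. Thus $(F-G)(\xi+t^m)$ is analytic, zero for one sign of $t$ and nonzero for the other. This is impossible.

So $E$ is dense in $B$. For any $\xi\in B$, it follows from (\ref{main}.2) that $G_\xi=G$ near $\xi$. Hence $F(\xi)=G_\xi(\xi)=G(\xi)$. \qed

\medskip

We turn to the subanalyticity assumption. The following is proved in Paragraph~\ref{omin.pf}.

\begin{thm}\label{omin}
Let $F$ be arc-analytic near $0\in\R^n$ and definable in a polynomially bounded o-minimal expansion of the real field. If $F$ is analytic on $C_{m^{p,p+1}}$ for infinitely many $p$, then it is analytic at the origin.
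\end{thm}

We do not know whether this holds in all o-minimal structures. Without any tameness, even the full family of monomial curves is not enough. The example uses infinitely many blow-ups, an idea taken from \cite{BMP}.

\begin{exmp}\label{wild}
{\it For every $r\in\N$ there is an arc-analytic $C^r$ function $F$ on $\R^2$ that is analytic outside the origin and on every $C_m$, but is not analytic at the origin.} Adding variables on which $F$ does not depend, we see that the criterion fails for every $n\geq2$.

For each pair of coprime positive integers $p,q$, choose integers $p',q'$ with $pq'-qp'=1$. Let $U_{p,q}:=\R\times\R^\times$, with coordinates $u,v$. Glue $\R^2\setminus\{0\}$ and all the $U_{p,q}$ along $(\R^\times)^2$, using the isomorphisms
$$
x=u^pv^{p'},\qquad y=u^qv^{q'}.
$$
We get a connected, second countable, real analytic surface $X$ with a map to $\R^2$. The fiber over the origin is the disjoint union of the curves $E_{p,q}:=(u=0)$. The surface is Hausdorff, since $\log|y|/\log|x|$ tends to $q/p$ at the points of $E_{p,q}$.

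Consider the ideal sheaf generated by $u^{pq}$ on $U_{p,q}$ and by 1 on $\R^2\setminus\{0\}$. It is coherent. Coherent sheaves on real analytic manifolds are generated by global sections \cite{Car,Gra}, so it has a section $f\not\equiv0$.

The vector fields $x\partial_x$ and $y\partial_y$ extend to $X$. The smooth functions $g\not\equiv 0$ on $X$ such that
$$
\bigl|(x\partial_x)^i(y\partial_y)^j(fg)\bigr|<1\qtq{for} i+j\leq r
$$
form a nonempty open set in the Whitney topology. Analytic functions are dense in this topology \cite[Ch.2, Thm.5.1]{Hir}, so we can take $g$ analytic. Set $F:=(xy)^{r+1}fg$ on $\R^2\setminus\{0\}$, and $F(0):=0$. The derivatives of order $\leq r$ are $O(|xy|)$ near the origin, so $F$ is $C^r$.

An analytic arc germ at the origin either lies in an axis, where $F=0$, or its coordinates have orders $hp$ and $hq$ for some $h$ and some coprime $p,q$. In the second case it lifts to $U_{p,q}$. So $F$ is arc-analytic. Furthermore, $F(t^p,t^q)$ has order $\geq pq$, and every integer $\geq pq$ is in $\N p+\N q$. So $F$ is analytic on every monomial curve.

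Since $X$ is connected, the germ of $F$ at the origin is not zero. If it were analytic, of order $l$, then for $p>l$ the order of $F(t^p,t^{p+1})$ would be at most $l(p+1)$. We have just seen that it is at least $p(p+1)$.
\end{exmp}

\begin{rem}
The example depends on the position of the coordinate axes. Let $F$ be any function on a ball around the origin that is analytic on every segment. Then the first assertion of Theorem~\ref{main}, with $K=\{0\}$, holds for $F\circ L$ for all $L$ in a dense open subset of $\mathrm{GL}_n(\R)$.

Indeed, $F(r,rs_2,\dots,rs_n)$ is separately analytic. By \cite[Thm.A]{Blo}, which completes work of Saint Raymond and Siciak, the non-analytic points of such a function project to a pluripolar subset of each coordinate hyperplane. So the pull-back of $F$ to the blow-up of the origin is analytic at the points of a dense open subset $\Omega$ of the exceptional divisor. Suppose that the columns of $L$ define points of $\Omega$. Given an order $\prec$, let $e_i$ be the least of $e_1,\dots,e_n$. On a sector, $F\circ L$ is a convergent series in $x_i$ and the $x_j/x_i$ for $j\neq i$. This replaces Lemma~\ref{expand} for $\ell=0$, and the proof of the Claim in Paragraph~\ref{step1} applies directly to $F\circ L$.
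\end{rem}

\subsection*{Proof of Theorem~\ref{approx}}{\ }

We use Newton's method. The difficulty is to show that each correction is a polynomial, and not merely a rational function. We prove this by showing that its residues vanish. The tools are the Milnor fibration \cite{Milnor} and the polar curve, as in the work of L\^e and Teissier; see \cite{Tei}.

\begin{lem}\label{tube}
Let $P\in\C[t,u,v]$ have degree $\leq d$, and set $f_t:=P(t,\cdot,\cdot)$. Assume that $f_0$ is nonzero, squarefree and vanishes at the origin. Fix $N>d(d-1)^2$, $C>0$, and a small closed ball $D\subset\C^2$ around the origin. Then, for all small $t\neq0$, the tube
$$
T_t:=D\cap\bigl(|f_t|\leq C|t|^N\bigr)
$$
retracts onto $D\cap(f_t=0)$.
\end{lem}

Proof. Since $D$ is small, $f_0$ has no critical point in $D\setminus\{0\}$, and $(f_0=0)$ is transversal to $\partial D$. So $(f_t=c)$ is transversal to $\partial D$ for small $t$ and $c$.

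As $t\to0$, the critical points of $f_t$ in $D$ tend to the origin. They lie on $\Gamma:=(P_u=P_v=0)$. The germ of $\Gamma$ at the origin meets $(t=0)$ at most in the origin, so it has dimension $\leq1$. By B\'ezout's theorem, each of its branches lies on an irreducible curve of degree $\leq(d-1)^2$. On a branch, either $P$ vanishes identically or, by B\'ezout again, it has order $\leq d(d-1)^2$. The order of $t$ is at least 1. So there is a $c_0>0$ such that, for small $t$, every nonzero critical value of $f_t$ in $D$ has absolute value at least $c_0|t|^{d(d-1)^2}$.

Hence, for small $t\neq 0$, Ehresmann's theorem shows that $f_t|_{T_t}$ is a fiber bundle over $0<|c|\leq C|t|^N$. So $T_t$ retracts onto arbitrarily thin tubes around $D\cap(f_t=0)$. This set is compact and semialgebraic, hence a retract of a neighborhood. \qed

\begin{say}[Proof of Theorem~\ref{approx}]\label{approx.pf}
Set $N:=\ord P(x,G)$. Since $N>d$, the polynomial $P$ involves $y$. The resultant of $P$ and $P_y$ with respect to $y$ is a nonzero polynomial in $x$ of degree $\leq d(d-1)$, and it lies in the ideal $(P,P_y)$. Substituting $y=G$ gives (\ref{approx}.1). Since $d\geq3$, we also get $N>2e$ and $N>e+1$.

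If $N=\infty$, take $G_0=G$. Otherwise, let $A$ and $B$ be the initial forms of $P(x,G)$ and $P_y(x,G)$. We claim that
$$
B \mbox{ divides } A.
\eqno{(\ref{approx.pf}.1)}
$$
If so, then $A/B$ is a real form of degree $N-e>e$. Replacing $G$ by $G-A/B$ increases $N$ and does not change $B$. Iterating, we get a formal root $G_0$ with $\ord(G-G_0)>e$. It is algebraic over $\R[x]$, hence convergent.

We prove (\ref{approx.pf}.1) over $\C$. Assume that $A/B$ is not a polynomial. After translating $y$ and truncating $G$, we may assume that $G$ is a polynomial and $G(0)=0$. Restrict $x$ to a general 2-plane through the origin. Then $A$ and $B$ stay nonzero, and $A/B$ is still not a polynomial. By Bertini's theorem $P$ stays squarefree, since the base locus is only the $y$-axis. So we may assume that $n=2$.

Let $t$ be a general linear form in $x_1,x_2,y$. By Bertini again, the restriction of $P$ to $(t=0)$ is nonzero and squarefree. So Lemma~\ref{tube} applies, in any linear coordinates $t,u,v$.

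The functions $t$, $w:=x_2$ and $z:=y-G(x)$ are also coordinates near the origin. Write
$$
P=P_0(t,w)+zP_1(t,w)+z^2P_2(t,w,z).
$$
On $(z=0)$, the difference $P_y-P_1$ is a constant multiple of $\partial_tP_0$, which has order $\geq N-1>e$. So, after the linear change from $(x_1,x_2)$ to $(t,w)$ on the tangent plane of $(z=0)$, the initial forms of $P_0$ and $P_1$ are $A$ and $B$. Since $t$ is general, it does not divide $B$. Thus
$$
\phi(s):=A(1,s)/B(1,s)
$$
has a pole in $\C$. Choose $R$ such that all zeros of $B(1,s)$ lie in $|s|<R$.

Substitute $w=ts$ and $z=t^{N-e}\zeta$. Since $N>2e$, the function $t^{-N}P$ is holomorphic in $(t,s,\zeta)$ near $t=0$, and
$$
t^{-N}P=A(1,s)+\zeta B(1,s)+O(t)
\eqno{(\ref{approx.pf}.2)}
$$
uniformly for bounded $s,\zeta$. For small $t$, the implicit function theorem gives a simple zero $\zeta=\zeta_t(s)$ along the circle $|s|=R$, and $\zeta_t\to-\phi$ uniformly as $t\to0$. For $t\neq0$ this defines a loop $\beta_t$ in the smooth part of the plane curve $X_t:=(f_t=0)$.

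For some fixed $R'$, the loop lies in the polydisc $|s|\leq R$, $|\zeta|\leq R'$. By (\ref{approx.pf}.2), for a suitable $C$ and all small $t\neq 0$, this polydisc lies in the tube $T_t$. So $\beta_t$ is contractible in $T_t$. By Lemma~\ref{tube}, it is contractible in $X_t$.

Topologically, $X_t$ is obtained from its normalization by identifying finitely many points, and this is injective on $H_1$. So $\beta_t$ is homologous to 0 on the normalization. By Cauchy's theorem, the polynomial 1-forms $w^jz\,dw$ have integral 0 over $\beta_t$. Dividing by $t^{N-e+j+1}$ and letting $t\to0$, we get
$$
\int_{|s|=R}s^j\phi(s)\,ds=0\qtq{for every} j\geq0.
$$
But some polynomial multiple of $\phi$ has exactly one pole in $\C$, which is simple and lies in $|s|<R$. This contradiction proves (\ref{approx.pf}.1). \qed
\end{say}

\subsection*{Proof of Theorem~\ref{omin}}{\ }

Now {\it definable} refers to the given polynomially bounded structure. Convergent expansions are no longer available, so we work with leading terms on the {\it cusps}
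$$
V_\kappa:=\bigl\{z:\ 0<z_n<1/\kappa,\ \ 0<z_j<z_{j+1}^\kappa \mbox{ for } j<n\bigr\},\qquad \kappa\geq2.
$$

\begin{lem}\label{lead}
Let $f$ be a definable function on a cusp, in $n\geq1$ variables. Either $f$ vanishes on some cusp, or it has a leading term $cz^\alpha$. That is, $c\neq0$, $\alpha\in\R^n$ and
$$
\textstyle{\sup_{V_\kappa}}\bigl|f/(cz^\alpha)-1\bigr|\to0\qtq{as}\kappa\to\infty.
$$
\end{lem}

Proof. Write $z=(z_1,z')$. By \cite[Prop.5.2]{Miller}, for each $z'$, either $f(z_1,z')=0$ for small $z_1>0$, or $f\sim g(z')z_1^{\alpha_1}$ as $z_1\to0^+$. Here $g(z')\neq0$, and $\alpha_1$ lies in a finite set that is independent of $z'$. This settles $n=1$.

For $n>1$ we use induction. Applied to characteristic functions, the inductive hypothesis shows that the same alternative and the same $\alpha_1$ occur on a whole cusp in the variables $z'$. Fix $\epsilon>0$. The vanishing of $f$, respectively the estimate $|f/(gz_1^{\alpha_1})-1|<\epsilon$, holds for $0<z_1<\psi(z')$, where $\psi>0$ is definable. By induction, $\psi>z_2^\kappa$ on some cusp for large $\kappa$, and in the second case $g$ has a leading term. The lemma follows. \qed

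\begin{say}[Proof of Theorem~\ref{omin}]\label{omin.pf}
For $v$ in the hyperplane $H:=(v_1=1)$, write $F(rv)=\sum F_j(v)r^j$ for small $r$. Each $F_j$ is definable. We show that the $F_j$ are generically polynomials, and deduce that $F$ is analytic. For subanalytic functions, the last 2 of the following 3 steps are in \cite[Sec.3]{KP}, which builds on work of Bochnak and Siciak.

{\it Polynomials on an open set.} Define coordinates $z$ on $\R^n_{>0}$ by
$$
x_i=\textstyle{\prod_{j\leq i}}\,z_j^{\binom{i-1}{j-1}}.
$$
For $m=m^{p,p+1}$, the curve $C_m$ becomes $z_j=t^{p^{n-j}}$. If $p>\kappa$, it lies in $V_\kappa$ for small $t>0$.

Let $f$ be $F$ minus a polynomial, and suppose that $f$ has leading term $cz^\alpha=cx^a$, where $a\in\R^n$. For infinitely many $p$, the order $a\cdot m$ of $f(t^m)$ equals $b\cdot m$ for some $b\in\N^n$. The ratios $m_i/m_1$ lie between 1 and $2^n$, so $b$ is bounded, and the same $b$ occurs infinitely often. Then $\sum(a_i-b_i)X^{i-1}$ has infinitely many roots $1+1/p$. So $a=b\in\N^n$.

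We can therefore subtract leading terms from $F$ repeatedly, stopping if the remainder vanishes on a cusp. The exponents $\alpha$ increase strictly in the lexicographic order, and $\alpha_1=|a|$. So only finitely many terms of each degree appear. We get forms $G_j$ of degree $j$ such that, for each $N$,
$$
f_N:=F-\textstyle{\sum_{j\leq N}}\,G_j\qtq{satisfies} f_N(rv)=O(r^{N+1})
$$
for each $v$ in a nonempty open subset of $H$. On this subset $F_N=G_N$.

{\it Polynomials almost everywhere.} We show by induction on $N$ that the set $(F_N\neq G_N)$ has empty interior in $H$. Being definable, it is then nowhere dense and of measure 0. Let $Z$ be the union of these sets for the indices less than $N$.

Suppose that $(F_N\neq G_N)$ has nonempty interior. Choose a line in $H$ that meets this interior, meets the interior of $(F_N=G_N)$, and meets $Z$ in a finite set. By o-minimality, it has an affine parametrization $v(\tau)$ with $F_N\neq G_N$ for small $\tau>0$, and $F_N=G_N$ for small $\tau<0$. By Lemma~\ref{lead} in the variables $(r,\tau)$, there are $\lambda,\mu\in\R$ such that, on a cusp,
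$$
\bigl|f_N(rv(\tau))\bigr|\asymp r^N\tau^\lambda\qtq{and} f_N(rv(-\tau))=O(r^{N+1}\tau^\mu).
$$
For a large integer $L$, consider the analytic function $f_N(\tau^{2L}v(\tau))$. From the right it has order $2LN+\lambda$. From the left it has order at least $2L(N+1)+\mu$. This is a contradiction.

{\it Convergence.} Thus, for $v$ outside a meager set of measure 0, the Taylor series of $F(rv)$ is $\sum G_j(v)r^j$. By Baire's theorem, one of the closed sets
$$
\bigl\{v\in H:\ |G_j(v)|\leq l^{j+1}\mbox{ for all } j\bigr\},\qquad l\in\N,
$$
contains a cube. A polynomial of degree $\leq j$ that is bounded by 1 on this cube has coefficients of size at most $C^{j+1}$, where $C$ depends only on the cube. So $G:=\sum G_j$ converges on a small ball $B$ around the origin.

Now $F=G$ on almost every diameter of $B$, hence almost everywhere in $B$. Given any point of $B$, there is a chord through it on which $F=G$ almost everywhere. Both functions are analytic on the chord, so they agree at the given point. \qed
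\end{say}

\end{document}
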